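\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IN}{\mathbb N}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IF}{\mathbb F}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\TG}{\mathsf{TG}}
\newcommand{\TS}{\mathsf{TS}}
\newcommand{\hC}{\mathsf{h}{:}\C}
\newcommand{\pC}{\mathsf{p}{:}\C}
\newcommand{\cC}{\mathsf{c}{:}\C}
\newcommand{\hTG}{\mathsf{h}{:}\TG}
\newcommand{\pTG}{\mathsf{p}{:}\TG}
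\newcommand{\cTG}{\mathsf{c}{:}\TG}
\newcommand{\hTS}{\mathsf{h}{:}\TS}
\newcommand{\pTS}{\mathsf{p}{:}\TS}
\newcommand{\cTS}{\mathsf{c}{:}\TS}

\title[Hereditary $h$-completeness and categorical compactness]{Hereditarily $h$-complete groups need not be categorically compact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A topological group $X$ is {\em $h$-complete} if all its continuous homomorphic images in topological groups are closed. It is {\em categorically compact} if for every topological group $Y$ the projection $X\times Y\to Y$ sends closed subgroups to closed subgroups. We construct a second countable locally compact group $G$ which is not categorically compact, although all closed subgroups of all powers of $G$ are $h$-complete. This solves a problem of Dikranjan and Uspenskij. The group $G$ is a semidirect product of a discrete categorically compact group and a compact group, so categorical compactness is not preserved by extensions. We also prove that every non-discrete categorically compact group contains a Cantor set.
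\end{abstract}
\maketitle

\section{Introduction and Main Results}

This paper separates the two main categorical substitutes for compactness in the theory of topological groups. {\em All topological groups and semigroups below are Hausdorff}. The classes of topological groups and of topological semigroups are denoted by $\TG$ and $\TS$, and the unit of a group by $e$.

We use the terminology of Banakh \cite{Ban}. For $\C\in\{\TG,\TS\}$, a topological group $X$ is
\begin{itemize}
\item {\em $\hC$-closed} if every continuous homomorphism from $X$ to a member of $\C$ has closed image;
\item {\em $\pC$-closed} if all closed subgroups of $X$ are $\hC$-closed;
\item {\em $\cC$-closed} if for every $Y\in\C$ each closed subgroup (for $\C=\TS$, each closed subsemigroup) of $X\times Y$ has closed projection to $Y$.
\end{itemize}
The second definition agrees with the one in \cite{Ban} by \cite[Theorem 7.1]{Ban}. For $\C=\TG$ we take the third definition in its original form \cite{DU}, with subgroups; a group that fails it also fails the version with subsemigroups. The traditional names of $\hTG$-, $\pTG$- and $\cTG$-closed groups are {\em $h$-complete}, {\em hereditarily $h$-complete} and {\em categorically compact} (or {\em $c$-compact}) groups. These properties are related as follows:
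$$\mbox{compact}\;\Ra\;\mbox{$\cTG$-closed}\;\Ra\;\mbox{$\pTG$-closed}\;\Ra\;\mbox{$\hTG$-closed}.$$

The first implication is not reversible: Klyachko, Olshanskii and Osin \cite{KOO} found infinite discrete $\cTG$-closed groups. The last one is not reversible either, as shown by the group of orientation-preserving motions of the plane \cite[\S10]{Ban}. The middle implication is the subject of the following problem, which goes back to the 1998 paper \cite{DU}; see also \cite[\S4]{DSh}.

\begin{problem}[Dikranjan, Uspenskij]\label{prob:DU}
Is every $\pTG$-closed topological group $\cTG$-closed?
\end{problem}

The answer is affirmative for solvable groups \cite{DU} and for maximally almost periodic groups \cite{Luk}, \cite[\S8]{Ban}, because in these classes $\pTG$-closed groups are compact. It is also affirmative for {\em balanced} groups, that is, groups with a base of conjugation invariant neighborhoods of the unit \cite[2.16]{DU}.

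\begin{theorem}[Dikranjan, Uspenskij]\label{t:DU}
Every balanced $\pTG$-closed topological group is $\cTG$-closed.
\end{theorem}

Our main result gives a negative answer to Problem~\ref{prob:DU}, already for locally compact groups.

\begin{theorem}\label{t:main}
There exists a second countable, totally disconnected, locally compact group $G$ with the following properties:
\begin{enumerate}
\item $G=N\rtimes K$, where $K$ is a compact open subgroup and $N$ is a countable discrete normal subgroup, which is simple and has finite exponent;
\item $G$ is $\pTS$-closed, and hence $\pTG$-closed;
\item for some Polish group $P$ the product $G\times P$ has a discrete subgroup with non-closed projection to $P$, and hence $G$ is not $\cTG$-closed;
\item for every set $I$ the power $G^I$ is $\pTG$-closed.
\end{enumerate}
\end{theorem}

The four statements are proved in Sections~\ref{s:G}, \ref{s:sub}, \ref{s:notc} and \ref{s:pow}, respectively. Since $\cTG$-closed groups are stable under products and closed subgroups \cite{DU}, one could try to repair Problem~\ref{prob:DU} by testing the closed subgroups of all powers. The statement (4) shows that this does not help.

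The discrete group $N$ is balanced, and it is $\pTG$-closed by the statement (2). By Theorem~\ref{t:DU}, it is $\cTG$-closed. So we obtain

\begin{corollary}\label{c:3space}
The $\cTG$-closedness is not a 3-space property: there is a locally compact group $G$ which is not $\cTG$-closed but has a discrete $\cTG$-closed normal subgroup with compact quotient.
\end{corollary}

Let us describe the idea of the construction. The group $G$ is the union of a chain of open subgroups $G_n=A_n\times U_n$, where $U_n$ is compact and $A_n$ is a discrete group with very few subgroups, supplied by an embedding theorem of Obraztsov \cite{Obr}. A closed subgroup of $G$ either lies in some $G_n$ or contains $N$, and a single equation makes $N$ discrete in every group topology. On the other hand, each $G_n$ has a finite quotient, which certifies that a certain element $x_n\in G_n$ satisfies no short relations with $x_1,\dots,x_{n-1}$ modulo $G_{n-1}$. This is enough to pair the sequence $(x_n)$ with a convergent sequence in a free topological group so that the pairs generate a discrete subgroup.

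The iteration of Obraztsov's embeddings and the form of the equation are taken from \cite{KOO}. Embeddings with a proper simple normal subgroup were used for a different purpose by Corson \cite{Cor}. The compact factors $U_n$ and their interaction with the finite quotients are the new ingredients.

In Section~\ref{s:pos} we add two positive results. The first one answers the question in \cite[\S4]{DSh} on convergent sequences in categorically compact groups.

\begin{theorem}\label{t:Cantor}
Every non-discrete $\pTG$-closed topological group contains a topological copy of the Cantor set. In particular, every non-discrete $\cTG$-closed group contains a non-trivial convergent sequence.
\end{theorem}

The second one is an elementary observation, which settles the two problems on $\cTS$-closed groups from \cite[\S7 and \S10]{Ban}.

\begin{proposition}\label{p:cTS}
A topological group is $\cTS$-closed if and only if it is compact. Consequently, a balanced $\pTS$-closed group need not be $\cTS$-closed.
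\end{proposition}

\section{Two algebraic tools}\label{s:alg}

A subgroup $B$ of a group $A$ is {\em malnormal} if $B\cap xBx^{-1}=\{e\}$ for all $x\in A\setminus B$. In this case the normalizer in $A$ of any non-trivial subgroup of $xBx^{-1}$ is contained in $xBx^{-1}$.

Our first tool is the following special case of \cite[Theorem A]{Obr}, which is proved by the methods of Olshanskii's book \cite{Ol}. It is essential that the prime $p$ does not depend on the group $H$.

\begin{theorem}[Obraztsov]\label{t:Obr}
Every sufficiently large prime $p$ has the following property. Let $B,E$ be countable groups without involutions, $H$ be a finite group of odd order, and $\beta:B\to H$, $\e:E\to H$ be homomorphisms with non-trivial kernels, whose images generate $H$. Then there are a group $A$, containing $B$ and $E$ and generated by them, and a homomorphism $\varphi:A\to H$ extending $\beta$ and $\e$, such that
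\begin{enumerate}
\item the kernel $L$ of $\varphi$ is an infinite simple group;
\item every proper subgroup of $L$ either has order dividing $p$ or is conjugate in $A$ to a subgroup of $B$ or of $E$;
\item $B$ is malnormal in $A$.
\end{enumerate}
\end{theorem}

\begin{remark}
Let us indicate how to read this statement off \cite[Theorem A]{Obr}. That theorem depends on a large odd number $m$ and on a ``generating mapping'' $f$, defined on the non-empty subsets $\Sigma$ of the alphabet $\Omega=(B\cup E)\setminus\{e\}$. We take $m=p$, put $f(\Sigma)=\langle\Sigma\rangle\setminus\{e\}$ if $\Sigma\subset B$ or $\Sigma\subset E$, and put $f(\Sigma)=\Omega$ otherwise. This is allowed since $\Omega$ is countable. The group $A$ is a quotient of the free product $B*E$, and its infinite simple normal subgroup $L$ with $A/L\cong H$ is the image of the kernel of $B*E\to H$.

By that theorem, a non-cyclic subgroup of $L$ is conjugate to $L\cap\langle f(\Sigma)\rangle$ for some $\Sigma$. Moreover, an element of $L$ which is not conjugate into $B$ or $E$ has order dividing $m$, with an exception that requires an element of even order in $H$. This gives (2). The theorem also controls conjugating words: if a word $X$ represents a non-unit element of $Z^{-1}BZ$, where $Z$ is a shortest word in the coset $BZ$, then the letters of $Z$ belong to $f(\Sigma)$ for the set $\Sigma$ of letters of $X$. Taking for $X$ a letter from $B$, we get $Z\in B$, which is (3). The same deduction is made in \cite[\S2]{CS}.
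\end{remark}

{\em For the rest of the paper we fix a prime $p>3$ as in Theorem~\ref{t:Obr}.}

Our second tool is a sequence of finite quotients of free groups. Let $F$ be the free group with basis $\{t_n\}_{n\in\IN}$, and let $|w|$ be the length of the reduced word $w\in F$. Put $F_n=\langle t_1,\dots,t_n\rangle$ and $F_0=\{e\}$. Free groups are residually finite $p$-groups. So for every $n\in\IN$ we can fix a finite $p$-group $C_n$ and a homomorphism $\theta_n:F_n\to C_n$ which is injective on the finite set $\{w\in F_n:|w|\le n\}$.

Let $M_n$ be the vector space over $\IF_p$ with basis $\{\delta_c\}_{c\in C_n}$, on which $C_n$ acts by $c\delta_d=\delta_{cd}$. Consider the finite $p$-group $W_n=M_n\rtimes C_n$ with the operation $(u,c)(v,d)=(u+cv,cd)$, and identify $C_n$ with $\{0\}\times C_n$. The group $W_n$ is generated by $C_n$ and $(\delta_e,e)$. Define a homomorphism $\psi_n:F_n\to W_n$ by
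$$\psi_n(t_i)=(0,\theta_n(t_i))\mbox{ \ for $i<n$},\qquad\psi_n(t_n)=(\delta_e,\theta_n(t_n)).$$
The next lemma is a standard computation with Fox derivatives \cite{Fox}.

\begin{lemma}\label{l:Fox}
If $w\in F_n\setminus F_{n-1}$ and $|w|\le n$, then $\psi_n(w)\notin C_n$.
\end{lemma}

\begin{proof}
Let $w=s_1\cdots s_l$ be the reduced form of $w$, and put $w_j=s_1\cdots s_j$ for $0\le j\le l$. The first coordinate of $\psi_n(w)$ equals
$$\sum_{j:\;s_j=t_n}\delta_{\theta_n(w_{j-1})}-\sum_{j:\;s_j=t_n^{-1}}\delta_{\theta_n(w_j)}.$$
This expression has at least one term, as $w\notin F_{n-1}$. No word $w_j$ occurs in both sums, since otherwise $s_js_{j+1}=t_n^{-1}t_n$. The words $w_j$ are pairwise distinct and have length at most $n$, so their images under $\theta_n$ are pairwise distinct. Therefore no terms cancel.
\end{proof}

\section{The construction of the group $G$}\label{s:G}

For $n\in\w$ consider the finite group $Q_n=C_1\times\dots\times C_n$ (which is trivial for $n=0$) and the compact metrizable group $U_n=\prod_{i>n}C_i$. By induction we define countable groups $A_n\supset Q_n$ without involutions and homomorphic retractions $\rho_n:A_n\to Q_n$ with non-trivial kernels $N_n$.

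Let $A_0=N_0=\langle g\rangle$ be a cyclic group of order $3$. Assume that $A_{n-1}$ and $\rho_{n-1}$ have been defined. Put
$$B_n=A_{n-1}\times C_n,\qquad H_n=Q_{n-1}\times W_n,$$
and let $\beta_n:B_n\to H_n$ be the homomorphism $(a,c)\mapsto(\rho_{n-1}(a),c)$. Its kernel is $N_{n-1}$. Let $E_n$ be a cyclic group of order $p^2$, and let $\e_n:E_n\to H_n$ send a generator to the element $(\delta_e,e)$ of the factor $W_n$. The kernel of $\e_n$ has order $p$, and the images of $\beta_n$ and $\e_n$ generate the finite $p$-group $H_n$.

Theorem~\ref{t:Obr} yields a countable group $A_n\supset B_n\cup E_n$ and a surjective homomorphism $\varphi_n:A_n\to H_n$, whose kernel we denote by $L_n$. An involution of $A_n$ would belong to $L_n$, which is excluded by Theorem~\ref{t:Obr}(2). Let $\rho_n$ be the composition of $\varphi_n$ with the quotient map $H_n\to H_n/M_n=Q_n$. Then
\begin{equation}\label{eq:rho}
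\rho_n(a,c)=(\rho_{n-1}(a),c)\quad\mbox{for all }(a,c)\in B_n,
\end{equation}
so $\rho_n$ is a retraction onto $Q_n\subset B_n$. This completes the inductive step. By the construction, for every $n\in\IN$ we have
\begin{equation}\label{eq:N}
N_n\cap B_n=N_{n-1}\subset L_n\subset N_n\qquad\mbox{and}\qquad N_n/L_n\cong M_n.
\end{equation}

Endow $A_n$ with the discrete topology and put $G_n=A_n\times U_n$. Since
$$G_{n-1}=A_{n-1}\times C_n\times U_n=B_n\times U_n,$$
the topological group $G_{n-1}$ is an open subgroup of $G_n$. Let
$$G=\bigcup_{n\in\w}G_n$$
carry the group topology in which every $G_n$ is an open topological subgroup. The compact subgroups $U_n$ have countable index in $G$ and form a neighborhood base at the unit. So $G$ is second countable, totally disconnected and locally compact. We denote by $\pi_n:G_n\to A_n$ the coordinate projection, and note that $G_{n-1}=\pi_n^{-1}(B_n)$.

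Put $K=U_0$. By (\ref{eq:rho}), the maps $\rho_n\times\id:A_n\times U_n\to Q_n\times U_n=K$ extend each other. Together they form a continuous homomorphic retraction $G\to K$ with kernel
$$N=\bigcup_{n\in\w}N_n=\bigcup_{n\in\IN}L_n.$$
Thus $G=N\rtimes K$. The countable group $N$ is discrete because $K$ is open, and it is simple as the union of a chain of simple groups. To finish the proof of Theorem~\ref{t:main}(1), it remains to see that $N$ has finite exponent. This is a part of the next lemma.

\begin{lemma}\label{l:An}
Let $n\in\IN$.
\begin{enumerate}
\item Every subgroup $S\subset A_n$ satisfies one of the following conditions:
\begin{enumerate}
\item $|S\cap L_n|$ divides $p$, and $S$ is a finite $p$-group;
\item $S$ is conjugate in $A_n$ to a subgroup of $B_n$;
\item $S\supset L_n$.
\end{enumerate}
\item If a subgroup $S\subset A_n$ satisfies $\{e\}\ne S\cap B_n\ne S$, then $S\supset L_n$.
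\item The group $A_n$ has no infinite strictly decreasing sequence of subgroups.
\item Every $y\in N_n$ satisfies $y^3=e$ or $y^{p^2}=e$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Assume that $T=S\cap L_n$ is a proper subgroup of $L_n$. If $|T|$ divides $p$, then $S$ is a finite $p$-group, since $S/T$ embeds into $H_n$. Otherwise $T$ is not conjugate into $E_n$, because $|E_n\cap L_n|=p$. By Theorem~\ref{t:Obr}(2), the non-trivial group $T$ lies in $xB_nx^{-1}$ for some $x\in A_n$. Since $S$ normalizes $T$, the malnormality of $B_n$ gives $S\subset xB_nx^{-1}$.
\smallskip

2. In this case $S\cap B_n$ is a non-trivial proper malnormal subgroup of $S$. This excludes (a), since a proper subgroup of a finite $p$-group is strictly contained in its normalizer. If $S\subset xB_nx^{-1}$, then $B_n\cap xB_nx^{-1}\ne\{e\}$, so $x\in B_n$ and $S\subset B_n$. This excludes (b).
\smallskip

3. By induction, the descending chain condition holds in $A_{n-1}$, and hence in its finite extension $B_n$. Consider a decreasing sequence of subgroups of $A_n$. If all its members contain the finite index subgroup $L_n$, then it stabilizes. Otherwise, by (1), some member is finite or conjugate into $B_n$, and again the sequence stabilizes.
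\smallskip

4. The statement holds for $N_0$; assume that it holds for $N_{n-1}$. Take $y\in N_n$ with $y^{p^2}\ne e$. By (\ref{eq:N}), $y^p\in L_n$, so the group $S=\langle y\rangle$ does not satisfy (a). Being cyclic, it does not satisfy (c). Hence $y$ is conjugate to an element of $N_n\cap B_n=N_{n-1}$, and $y^3=e$.
\end{proof}

\section{On closed subgroups of the group $G$}\label{s:sub}

In this section we describe the closed subgroups of $G$ and prove Theorem~\ref{t:main}(2).

\begin{lemma}\label{l:lift}
Let $S$ be a closed subgroup of $G$ and $n\in\IN$. If $\pi_n(S\cap G_n)\supset L_n$, then $S\supset L_n$.
\end{lemma}

\begin{proof}
The group $T=S\cap(L_n\times U_n)$ projects onto $L_n$. Fix $j>n$. The finite $p$-group $U_n/U_j$ is solvable, so some term $T^{(d)}$ of the derived series of $T$ lies in $L_n\times U_j$. As $L_n$ is perfect, $T^{(d)}$ still projects onto $L_n$. Thus $S$ meets $aU_j$ for all $a\in L_n$ and $j>n$. Since $S$ is closed, $L_n\subset S$.
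\end{proof}

\begin{proposition}\label{p:sub}
Let $S$ be a closed subgroup of $G$.
\begin{enumerate}
\item If $S$ lies in none of the groups $G_n$, then $S\supset N$.
\item If $S$ lies in one of them, then $S$ is compact or is conjugate to a group $S'$ such that $L_n\subset S'\subset G_n$ for some $n\in\IN$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Fix $s\in S\setminus K$. There are infinitely many $n$ such that $s\in G_{n-1}$ and $S\cap G_n\not\subset G_{n-1}$. For each of them the group $\pi_n(S\cap G_n)$ does not lie in $B_n$, and it contains the element $\pi_n(s)\in B_n$, which is not the unit because $s\notin U_n$. By Lemmas~\ref{l:An}(2) and \ref{l:lift}, $S\supset L_n$. Since $n$ can be arbitrarily large, $S\supset N$.
\smallskip

2. Let $n$ be the smallest number such that $G_n$ contains a conjugate $S'$ of $S$. If $n=0$, then $S'$ is compact, because so is $G_0$. If $n>0$, then $\pi_n(S')$ is not conjugate into $B_n$, by the minimality of $n$. By Lemma~\ref{l:An}(1), $\pi_n(S')$ is finite or contains $L_n$. In the first case $S'$ is compact, and in the second case $S'\supset L_n$ by Lemma~\ref{l:lift}.
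\end{proof}

A group is {\em non-topologizable} if its only Hausdorff group topology is the discrete one. The equation in the following lemma comes from \cite[\S2]{KOO}, where it is analyzed by means of van Kampen diagrams. In our situation the subgroup structure suffices.

\begin{lemma}\label{l:nontop}
We have $\{x\in N:(gxgx^{-1})^{p^2}\ne e\}=\langle g\rangle$. Consequently, the groups $N$ and $L_n$, $n\in\IN$, are non-topologizable.
\end{lemma}

\begin{proof}
For $x\in\langle g\rangle$ we get $(gxgx^{-1})^{p^2}=g^{2p^2}\ne e$. Any other $x\in N$ belongs to $N_n\setminus N_{n-1}$ for some $n\in\IN$. By (\ref{eq:N}), $x\notin B_n$. By the malnormality of $B_n$, the element $h=xgx^{-1}$ is not in $B_n$, and Lemma~\ref{l:An}(2) shows that $\langle g,h\rangle\supset L_n$. So $\langle g,h\rangle$ is not solvable. On the other hand, the Euclidean triangle group
$$\langle a,b\mid a^3=b^3=(ab)^3=e\rangle\cong\IZ^2\rtimes(\IZ/3\IZ)$$
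is solvable. Therefore $(gh)^3\ne e$, and $(gh)^{p^2}=e$ by Lemma~\ref{l:An}(4).

It follows that the finite set $\langle g\rangle$ is open in any Hausdorff group topology on any subgroup of $N$ containing $g$. Such a topology is discrete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(2)]
Let $S$ be a closed subgroup of $G$ and $f:S\to Y$ be a continuous homomorphism to a topological semigroup. We should show that $f(S)$ is closed, which is clear if $S$ is compact. By Proposition~\ref{p:sub}, we may assume that either $N\subset S$ or $L_n\subset S\subset G_n$. Put $L=N$ in the first case and $L=L_n$ in the second. Since $G=NK$ and $L_nU_n$ has finite index in $G_n$, there is a compact set $R\subset S$ with $S=LR$.

\begin{claim}
The set $f(L)$ is closed in $Y$.
\end{claim}

\begin{proof}
Put $u=f(e)$ and $k=3p^2$. The identities $uz=z=zu$ and $z^k=u$ hold for $z\in f(L)$, and hence for all $z$ in the semigroup $Z=\overline{f(L)}$. So $Z$ is a group with continuous inversion $z\mapsto z^{k-1}$. As $L$ is simple and non-topologizable, its image $f(L)$ is a discrete subgroup of the topological group $Z$. Discrete subgroups are closed, so $f(L)=Z$.
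\end{proof}

Now let $y\in Y$ be the limit of a net $f(l_ir_i)$, where $l_i\in L$ and $r_i\in R$. Passing to a subnet, we can assume that $r_i\to r\in R$. Then
$$yf(r^{-1})=\lim f(l_ir_i)f(r_i^{-1})=\lim f(l_i)\in f(L).$$
By continuity, $y=yf(e)$. Hence $y=yf(r^{-1})f(r)\in f(S)$.
\end{proof}

\section{The group $G$ is not $\cTG$-closed}\label{s:notc}

We first isolate an obstruction to the $\cTG$-closedness. It relies on two classical facts.
\begin{itemize}
\item Let $Y$ be the free (Markov) topological group over a compact Hausdorff space $T$, and let $Y_l$ be the set of words of length at most $l$. Algebraically, $Y$ is free over $T$, and a set $Z\subset Y$ is closed provided $Z\cap Y_l$ is closed for every $l$; see \cite{MMO}, \cite[\S7.4]{AT}.
\item By Guran's theorem \cite[3.4.23]{AT}, every separable topological group is topologically isomorphic to a subgroup of a product of Polish groups.
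\end{itemize}

\begin{proposition}\label{p:obstr}
Let $X$ be a topological group, $U$ be a neighborhood of its unit, and $\chi:F\to X$ be a homomorphism such that the set $\{w\in\chi^{-1}(U):|w|\le l\}$ is finite for every $l\in\IN$. Then for some Polish group $P$ the product $X\times P$ contains a discrete subgroup whose projection to $P$ is not closed.
\end{proposition}

\begin{proof}
Let $T=\{t_n\}_{n\in\IN}\cup\{t_\infty\}$ be a convergent sequence with limit $t_\infty$, and let $Y$ be the free topological group over $T$. Then $F$ is a subgroup of $Y$, and $t_\infty\in\overline F\setminus F$. The set $Z=\chi^{-1}(U)\setminus\{e\}$ has finite intersection with each $Y_l$, so $Y\setminus Z$ is an open neighborhood of the unit.

Embed the countable group $Y$ into a product of Polish groups. Projecting to a suitable countable subproduct $P$, we get a continuous injective homomorphism $j:Y\to P$ and a neighborhood $O\subset P$ of the unit such that $j^{-1}(O)\cap Z=\emptyset$. The subgroup
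$$\Gamma=\{(\chi(w),j(w)):w\in F\}\subset X\times P$$
meets $U\times O$ only at the unit, and hence is discrete. Its projection $j(F)$ does not contain the point $j(t_\infty)=\lim j(t_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(3)]
For $n\in\IN$ let $\lambda_n:G_n\to W_n$ be the composition of $\varphi_n\circ\pi_n:G_n\to H_n$ with the projection $H_n=Q_{n-1}\times W_n\to W_n$. Since $\varphi_n$ extends $\beta_n$, we have
\begin{equation}\label{eq:lambda}
\lambda_n(a,c,u)=c\quad\mbox{for all }(a,c,u)\in A_{n-1}\times C_n\times U_n=G_{n-1}.
\end{equation}
Choose $a_n\in A_n$ with $\varphi_n(a_n)=(e,\psi_n(t_n))$ and put
$$x_n=\big(a_n,(\theta_i(t_n))_{i>n}\big)\in A_n\times U_n=G_n.$$
Let $\chi:F\to G$ be the homomorphism with $\chi(t_n)=x_n$ for all $n\in\IN$. Clearly, $\chi(F_n)\subset G_n$.

\begin{claim}\label{cl:free}
If $w\in F_n\setminus F_{n-1}$ and $|w|\le n$, then $\chi(w)\notin G_{n-1}$.
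\end{claim}

\begin{proof}
For $i<n$ the element $x_i$ belongs to $G_{n-1}$ and has $C_n$-coordinate $\theta_n(t_i)$. By (\ref{eq:lambda}), $\lambda_n(x_i)=\psi_n(t_i)$. The same equality holds for $i=n$ by the choice of $a_n$. So $\lambda_n\circ\chi=\psi_n$ on $F_n$, and Lemma~\ref{l:Fox} gives $\lambda_n(\chi(w))\notin C_n=\lambda_n(G_{n-1})$.
\end{proof}

Suppose that $|w|\le l$ and $\chi(w)\in K$. If $w\notin F_l$, then $w\in F_n\setminus F_{n-1}$ for some $n>l$, and Claim~\ref{cl:free} contradicts the inclusion $K\subset G_{n-1}$. Thus $w$ belongs to the finite set $\{v\in F_l:|v|\le l\}$, and Proposition~\ref{p:obstr} applies with $X=G$ and $U=K$.
\end{proof}

\section{On powers of the group $G$}\label{s:pow}

To handle the powers of $G$, we use a non-commutative form of Lefschetz's linear compactness. By a {\em closed coset} in a topological group we mean a set $xS$, where $S$ is a closed subgroup. A non-empty intersection of closed cosets is a closed coset, and so is the closure of a continuous homomorphic image of a closed coset. A family of sets is {\em centered} if its finite subfamilies have non-empty intersections.

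\begin{definition}
A topological group is {\em coset-compact} if every centered family of its closed cosets has non-empty intersection.
\end{definition}

\begin{lemma}\label{l:coset}
For every set $I$ the group $G^I$ is coset-compact.
\end{lemma}

\begin{proof}
First let $\D$ be a centered family of closed cosets in $G$. We can assume that $\D$ is closed under finite intersections. It suffices to find a compact set which meets all members of $\D$. If $S\supset N$ for all $xS\in\D$, then $K$ is such a set, because $G=KN$.

Otherwise, by Proposition~\ref{p:sub}(1), there is $xS\in\D$ with $S\subset G_n$ for some $n\in\IN$. Replacing each $D\in\D$ by $x^{-1}D\cap S$, we can assume that all members of $\D$ lie in $G_n$. By Lemma~\ref{l:An}(3), among the cosets $\pi_n(D)$, $D\in\D$, there is a minimal one, say $\pi_n(D_0)$. Then $\pi_n(D_0)=\pi_n(D_0\cap D)\subset\pi_n(D)$ for every $D\in\D$. So for any $a\in\pi_n(D_0)$ the compact set $aU_n$ meets all members of $\D$.

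Now let $\D$ be a centered family of closed cosets in $G^I$. By Zorn's Lemma, we can assume that it is maximal. Then $\D$ is closed under finite intersections and contains every closed coset which meets all its members. For $i\in I$ choose a point $z_i\in\bigcap_{D\in\D}\overline{\pr_i(D)}$, using the coset-compactness of $G$. Each closed coset $\pr_i^{-1}(z_iU_n)$ meets all members of $\D$, and hence belongs to $\D$. So $\D$ contains a neighborhood base at the point $z=(z_i)_{i\in I}$. The members of $\D$ are closed, and therefore they all contain $z$.
\end{proof}

\begin{lemma}\label{l:proj}
Let $X$ be a coset-compact group and $Y$ be a topological group whose open subgroups form a neighborhood base at the unit. Then every closed subgroup $\Gamma\subset X\times Y$ has closed projection to $Y$.
\end{lemma}

\begin{proof}
Let $y$ belong to the closure of this projection. For an open subgroup $V\subset Y$ let $D_V$ be the closure of the projection to $X$ of the non-empty set $\Gamma\cap(X\times yV)$. The sets $D_V$ form a centered family of closed cosets, so they have a common point $x$. Every neighborhood of $(x,y)$ meets $\Gamma$, and hence $(x,y)\in\Gamma$.
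\end{proof}

We also need the well-known 3-space property of the $\hTG$-closedness.

\begin{lemma}\label{l:3h}
Let $Z$ be a closed normal subgroup of a topological group $X$. If $Z$ and $X/Z$ are $\hTG$-closed, then so is $X$.
\end{lemma}

\begin{proof}
Let $f:X\to Y$ be a continuous homomorphism with dense image in a topological group $Y$. The subgroup $f(Z)$ is closed and is normalized by $f(X)$, so it is normal in $Y$. The induced homomorphism $X/Z\to Y/f(Z)$ has dense closed image. Hence $f(X)=Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(4)]
Let $\Gamma$ be a closed subgroup of $G^I$. For a finite set $J\subset I$ denote by $\Gamma_J$ and $Z_J$ the image and the kernel of the projection $\Gamma\to G^J$. By Lemmas~\ref{l:coset} and \ref{l:proj}, $\Gamma_J$ is closed in $G^J$, and hence is a Polish group. By the Open Mapping Principle for Polish groups, the projections $\Gamma_{J'}\to\Gamma_J$ are open for all finite $J'\supset J$. The preimages of open subsets of the groups $\Gamma_{J'}$ form a base of $\Gamma$, so the projection $\Gamma\to\Gamma_J$ is open as well. Thus $\Gamma/Z_J$ is topologically isomorphic to $\Gamma_J$.

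For finite $I$ we prove that $\Gamma$ is $\hTG$-closed by induction on $|I|$. Let $J$ be obtained from $I$ by removing one point. Then $Z_J$ is topologically isomorphic to a closed subgroup of $G$, and is $\hTG$-closed by Theorem~\ref{t:main}(2). The group $\Gamma_J$ is $\hTG$-closed by the inductive hypothesis, and Lemma~\ref{l:3h} applies.

Now let $I$ be arbitrary, and let $f:\Gamma\to Y$ be a continuous homomorphism with dense image in a topological group $Y$. For finite $J\subset I$ consider the closed normal subgroup $R_J=\overline{f(Z_J)}$ of $Y$. Each neighborhood of the unit in $\Gamma$ contains some $Z_J$, so each closed neighborhood of the unit in $Y$ contains some $R_J$. Therefore $\bigcap_JR_J=\{e\}$.

The map $f$ induces a continuous homomorphism $\Gamma_J\to Y/R_J$ with dense image. It is surjective, since $\Gamma_J$ is $\hTG$-closed. Hence for any $y\in Y$ the sets $f^{-1}(yR_J)$ are non-empty closed cosets, which decrease as $J$ increases. By Lemma~\ref{l:coset}, they have a common point $x$. Then $y^{-1}f(x)\in\bigcap_JR_J$, and $y=f(x)$. So $f(\Gamma)=Y$.
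\end{proof}

By Lemmas~\ref{l:coset} and \ref{l:proj}, the group $P$ in Theorem~\ref{t:main}(3) cannot have a base of open subgroups at the unit. Our example leaves the following question open.

\begin{problem}
Is the product of any two $\pTG$-closed topological groups $\pTG$-closed?
\end{problem}

\section{Two positive results}\label{s:pos}

The proof of Theorem~\ref{t:Cantor} uses three known results.
\begin{itemize}
\item Every continuous homomorphism from a separable $\hTG$-closed group onto a topological group is open \cite[\S6]{Ban}; see also \cite[\S3]{DU}.
\item If a countable group $H$ is non-topologizable, then $H\setminus\{e\}$ is the union of the solution sets of finitely many equations in one variable with coefficients in $H$ (Markov \cite{Mar}).
\item A lower semicontinuous map from the Cantor set to the non-empty closed subsets of a Polish space has a continuous selection (Michael \cite{Mic}).
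\end{itemize}
The final step of the proof is the lifting argument familiar from Haydon's work \cite{Hay} on Dugundji spaces.

\begin{proof}[Proof of Theorem~\ref{t:Cantor}]
Let $X$ be a non-discrete $\pTG$-closed group. By the L\"owenheim--Skolem Theorem, $X$ has a countable elementary subgroup $H$. We claim that $H$ is not discrete. Otherwise it is closed, hence $\hTG$-closed, hence non-topologizable by the first result above. The conclusion of Markov's theorem is a first-order statement with parameters in $H$, so the same equations describe $X\setminus\{e\}$. Then $X\setminus\{e\}$ is closed and $X$ is discrete, a contradiction.

The group $S=\overline H$ is thus separable, non-discrete and $\hTG$-closed. Embed it into a product $\prod_{i\in I}P_i$ of Polish groups. For every $J\subset I$ the projection $S_J$ of $S$ is closed in $\prod_{i\in J}P_i$, and the map $S\to S_J$ is open. Consequently, all projections $S_{J'}\to S_J$ with $J\subset J'$ are open.

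\begin{claim}
For some countable set $J\subset I$ the group $S_J$ is not discrete.
\end{claim}

\begin{proof}
We can assume that $S_J$ is discrete for all finite $J$. Then for finite $J$ the kernel $Z_J$ of $S\to S_J$ is open, and hence non-trivial. So there are finite sets $J_0\subset J_1\subset\cdots$ with strictly decreasing kernels $Z_{J_n}$. For $J=\bigcup_nJ_n$, every neighborhood of the unit in $S_J$ contains the image of some $Z_{J_n}$, and this image is non-trivial.
\end{proof}

The Polish group $S_J$ has no isolated points, so there is an embedding $s_0:2^\w\to S_J$. Consider the pairs $(J',s)$, where $J\subset J'\subset I$ and $s:2^\w\to S_{J'}$ is a continuous lift of $s_0$. Order them by lifting. Since the groups $S_{J'}$ are closed in the corresponding products, every chain has an upper bound. Let $(J',s)$ be a maximal pair.

If there is an index $i\in I\setminus J'$, then the sets
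$$\Phi(c)=\{y\in P_i:(s(c),y)\in S_{J'\cup\{i\}}\},\qquad c\in2^\w,$$
are non-empty and closed. The map $\Phi$ is lower semicontinuous, because the projection $S_{J'\cup\{i\}}\to S_{J'}$ is open. A continuous selection of $\Phi$ lifts $s$ to $S_{J'\cup\{i\}}$, which contradicts the maximality. So $J'=I$, and the continuous injective map $s:2^\w\to S\subset X$ is the required embedding.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cTS}]
A compact group is $\cTS$-closed, since projections along compact spaces are closed maps. For a non-compact topological group $X$, let $Y$ be the Stone--\v Cech compactification of $X$ with an added isolated point $0$. The multiplication $yz=0$ turns $Y$ into a topological semigroup. The set $\{(x,x):x\in X\}\cup(X\times\{0\})$ is a closed subsemigroup of $X\times Y$, and its projection $X\cup\{0\}$ is not closed in $Y$.

In particular, the infinite discrete group $N$ from Theorem~\ref{t:main} is balanced and $\pTS$-closed, but not $\cTS$-closed.
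\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} A.~Arhangel'skii, M.~Tkachenko, {\em Topological groups and related structures}, Atlantis Press, Paris, 2008.

\bibitem{Ban} T.~Banakh, {\em Categorically closed topological groups}, arXiv:1705.10127 (2017).

\bibitem{Cor} S.M.~Corson, {\em Infinite simple groups with no proper abnormal subgroups}, arXiv:2505.07330.

\bibitem{CS} S.M.~Corson, S.~Shelah, {\em Artinian groups of large cardinality}, arXiv:2408.03201.

\bibitem{DSh} D.~Dikranjan, D.~Shakhmatov, {\em Selected topics from the structure theory of topological groups}, in: Open Problems in Topology II, Elsevier, 2007, 389--406.

\bibitem{DU} D.~Dikranjan, V.V.~Uspenskij, {\em Categorically compact topological groups}, J. Pure Appl. Algebra {\bf 126} (1998), 149--168.

\bibitem{Fox} R.H.~Fox, {\em Free differential calculus. I}, Ann. of Math. {\bf 57} (1953), 547--560.

\bibitem{Hay} R.~Haydon, {\em On a problem of Pe\l czy\'nski: Milutin spaces, Dugundji spaces and AE(0-dim)}, Studia Math. {\bf 52} (1974), 23--31.

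\bibitem{KOO} A.A.~Klyachko, A.Yu.~Olshanskii, D.V.~Osin, {\em On topologizable and non-topologizable groups}, Topology Appl. {\bf 160} (2013), 2104--2120.

\bibitem{Luk} G.~Luk\'acs, {\em On sequentially $h$-complete groups}, arXiv:math/0210354.

\bibitem{MMO} J.~Mack, S.A.~Morris, E.T.~Ordman, {\em Free topological groups and the projective dimension of a locally compact abelian group}, Proc. Amer. Math. Soc. {\bf 40} (1973), 303--308.

\bibitem{Mar} A.A.~Markov, {\em On unconditionally closed sets}, Mat. Sbornik {\bf 18} (1946), 3--28.

\bibitem{Mic} E.~Michael, {\em Selected selection theorems}, Amer. Math. Monthly {\bf 63} (1956), 233--238.

\bibitem{Obr} V.N.~Obraztsov, {\em A new embedding scheme for groups and some applications}, J. Austral. Math. Soc. Ser. A {\bf 61} (1996), 267--288.

\bibitem{Ol} A.Yu.~Olshanskii, {\em Geometry of defining relations in groups}, Kluwer, Dordrecht, 1991.

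\end{thebibliography}

\end{document}
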